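\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks
\def\Li{\mathrm{Li}_2}
\def\Tr{\mathrm{Tr}}
\def\nnb{\nonumber}
\def\hf{\tfrac12}

\begin{document}

\title{\bf Strong decay constants of heavy tensor mesons from light cone QCD sum rules with radiative corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ${\cal O}(\alpha_s)$ twist--2 corrections to the light cone sum rules for the couplings of a heavy tensor meson to a heavy pseudoscalar (vector) meson and a pion are calculated, with exact dependence on the heavy quark mass. They are given as quadratures for an arbitrary distribution amplitude, and in closed form for the asymptotic one. The ambiguity in the choice of Lorentz structure is removed: for each vertex, only one structure is free of spin--0 and spin--1 states. The tree--level twist--3 term is corrected and completed by its quark--gluon part. The resulting couplings lie below those inferred from the measured widths, and the twist--2 correction does not close the gap.
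\end{abstract}

~~~PACS number(s): 11.55.Hx, 12.38.Bx, 13.25.Ft, 13.25.Hw

\section{Introduction}

The $J^P=2^+$ mesons $D_2^*(2460)$ and $B_2^*(5747)$ are among the best measured excited heavy hadrons \cite{PDG}. They decay mainly by emitting a D--wave pion. Each decay is governed by one constant: $g_1$ for a pseudoscalar heavy meson in the final state, and $g_2$ for a vector one.

These constants have been estimated with three--point QCD sum rules \cite{Azizi,ZGW,Li}, and with light cone sum rules in the static limit \cite{DaiZhu}. Light cone sum rules at finite quark mass were obtained by Alhendi, Aliev and Savc{\i} \cite{AAS}, who left two problems open. First, their results change by two to three orders of magnitude between Lorentz structures; for $D_2^*D\pi$ they run from $0.1$ to $39~{\rm GeV}^{-1}$. Second, radiative corrections were not calculated, but were guessed to be $+50\%$ by analogy with $B^*B\pi$.

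For the ground state mesons much more is known. The $B^*B\pi$ sum rule of \cite{BBKR} received its ${\cal O}(\alpha_s)$ correction at twist 2 in \cite{KRWY} and at twist 3 in \cite{KMWW}. The twist--2 correction for $B^*B^*\pi$ appeared recently \cite{CW}. A light tensor current has also been treated at one loop, in sum rules for the $B\to f_2$ form factors \cite{f2}. To our knowledge, all sum rules for the strong decays of heavy tensor mesons are still at leading order.

In the present work we settle the choice of structure and calculate the one--loop twist--2 correction for both $g_1$ and $g_2$. If the derivative in the tensor current is removed, the same calculation reproduces the results of \cite{KRWY} and \cite{CW}.

Section 2 contains the derivation of the sum rules and their checks. Section 3 contains the numerical estimates, the comparison with earlier work and with experiment, and our conclusions.

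\section{Light cone QCD sum rules for the heavy tensor meson couplings at order $\alpha_s$}

We start from the correlation functions
\begin{align}
\Pi_{\mu\nu(\tau)}&=i\int d^4x\,e^{ipx}\langle\pi(q)|T\{J_{\mu\nu}(x)\,\bar Q(0)\Gamma q_2(0)\}|0\rangle~,\\
J_{\mu\nu}&=\frac i2\,\bar q_1\big(\gamma_\mu\overleftrightarrow{\cal D}_\nu+\gamma_\nu\overleftrightarrow{\cal D}_\mu\big)Q~,\qquad
\overleftrightarrow{\cal D}=\hf\big(\overrightarrow{\cal D}-\overleftarrow{\cal D}\big)~,\nnb
\end{align}
where $\overrightarrow{\cal D}=\partial-ig_sA$. We take $\Gamma=im\gamma_5$ in the pseudoscalar case ($P$) and $\Gamma=\gamma_\tau$ in the vector case ($V$). Here $m$ is the $\overline{\rm MS}$ mass of the heavy quark. The pion is charged, and $q^2$ and the light quark masses are neglected. In this approximation the formulas for general distribution amplitudes (DAs) also apply to kaons.

Covariance and parity allow the decompositions
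\begin{align}
\Pi_{\mu\nu}&=F_P\,q_\mu q_\nu+F_2\,(p_\mu q_\nu+p_\nu q_\mu)+F_3\,p_\mu p_\nu+F_4\,g_{\mu\nu}~,\nnb\\
\Pi_{\mu\nu\tau}&=\hf(F_V\,q_\mu+F_5\,p_\mu)\,{\cal E}_{\nu\tau}+(\mu\leftrightarrow\nu)~,\qquad
{\cal E}_{\nu\tau}=\tfrac i4\Tr[\gamma_\nu\slashed p\gamma_\tau\slashed q\gamma_5]~.
\end{align}

\medskip\noindent{\bf Hadronic side.}
As in \cite{AAS}, we set $\langle0|J_{\mu\nu}|T\rangle=f_Tm_T^3\epsilon_{\mu\nu}$. With $p'=p+q$, the decay amplitudes are
\[
g_1\,\epsilon_{\alpha\beta}q^\alpha q^\beta\qquad\mbox{and}\qquad
g_2\,\varepsilon^{\alpha\beta\eta\lambda}p_\alpha\epsilon_{\beta\varphi}q^\varphi p'_\eta\epsilon^V_\lambda~.
\]
The phases are chosen to make the couplings positive. Summing over polarizations gives
\begin{equation}\label{had}
F_P=\frac{g_1f_Tm_T^3\,f_Pm_P^2}{(m_T^2-p^2)(m_P^2-p'^2)}+\cdots~,\qquad
F_V=\frac{g_2f_Tm_T^3\,f_Vm_V}{(m_T^2-p^2)(m_V^2-p'^2)}+\cdots~.
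\end{equation}

The current $J_{\mu\nu}$ also couples to $1^-$ states, through $p_\mu\epsilon^V_\nu+p_\nu\epsilon^V_\mu$, and to $0^+$ states, through $p_\mu p_\nu$ and $g_{\mu\nu}$. The $1^-$ states therefore contribute to $F_2$, $F_3$ and $F_5$, and the $0^+$ states to $F_3$ and $F_4$. Each such term contains $p_\mu$, $p_\nu$ or $g_{\mu\nu}$. Hence {\em $F_P$ and $F_V$, and only these, have pure spin 2 in the $p^2$ channel}, to all orders. This is the analogue of the spin--2 projection used for two--point functions \cite{WangDi}.

The unwanted terms are large. Contraction with a light--like vector relates the coupling of the ground state vector meson to the first moment of its twist--2 DA:
\begin{equation}
\langle0|J_{\mu\nu}|V\rangle=\tfrac14f_Vm_V\,\langle x_Q-x_{\bar q}\rangle\,(p_\mu\epsilon^V_\nu+p_\nu\epsilon^V_\mu)~.
\end{equation}
This moment tends to one as $m\to\infty$. Since $m_V<m_T$, the Borel transformation enhances the vector pole relative to the tensor pole.

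The QCD side shows the same thing. At tree level and twist 2 one has $i\overleftrightarrow{\cal D}\to p/2+uq$, so $F_2$ is exactly one quarter of the function from which $g_{B^*B\pi}$ is extracted in \cite{BBKR}. The final values in \cite{AAS} were taken from $F_2$ and $F_5$, and thus include the $VP\pi$ and $VV\pi$ vertices.

To isolate $F_P$ and $F_V$ we contract with $n^\mu n^\nu$ and $n^\mu n^\nu e^\tau$, where the (possibly complex) vectors $n$ and $e$ satisfy
\[
n^2=n\cdot p=0~,\qquad n\cdot q=1~,\qquad e\cdot n=e\cdot p=e\cdot q=0~.
\]
Total derivatives then drop out, and the current becomes $\bar q_1\slashed n\,(in\cdot{\cal D})^NQ$ with $N=1$. In the loop calculation we also keep $N=0$, the vector current, as a check. We write
\[
\bar u=1-u~,\quad P_u=p+uq~,\quad\kappa=2p\cdot q~,\quad r_u=P_u^2=p^2+u\kappa~,\quad D_u=m^2-r_u~.
\]

\medskip\noindent{\bf Tree level.}
In the Fock--Schwinger gauge, $A_\beta(x)=\int_0^1dv\,v\,x^\alpha G_{\alpha\beta}(vx)$. With $D=m^2-k^2$, the heavy quark propagator is \cite{BB}
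\begin{equation}\label{prop}
i\langle TQ(x)\bar Q(0)\rangle=\int\!\frac{d^4k}{(2\pi)^4}e^{-ikx}\Big\{\frac{\slashed k+m}{D}
+\int_0^1\!dv\,g_sG_{\alpha\beta}(vx)\Big[\frac{(\slashed k+m)\sigma^{\alpha\beta}}{2D^2}+\frac{vx^\alpha\gamma^\beta}{D}\Big]\Big\}.
\end{equation}
The vacuum--to--pion matrix elements of $\bar q_1(x)Xq_2(0)$ and $\bar q_1(x)Xg_sG_{\alpha\beta}(vx)q_2(0)$ are $\Tr[X{\cal M}]$ and $\Tr[X{\cal M}_{\alpha\beta}]$. In terms of the standard DAs \cite{BBL},
\begin{align}
{\cal M}&=\frac{if_\pi}4\int_0^1du\,e^{iuqx}\Big[\slashed q\Big(\varphi+\frac{x^2}{16}\phi_4\Big)-\frac i2\slashed x\,\hat\psi_4-\mu_\pi\phi_p+\frac{\mu_\pi}6\sigma_{\alpha\beta}q^\alpha x^\beta\phi_\sigma\Big]\gamma_5~,\nnb\\
{\cal M}_{\alpha\beta}&=-\frac{f_{3\pi}}4\,\slashed q\,(q_\alpha\gamma_\beta-q_\beta\gamma_\alpha)\gamma_5\int{\cal D}\alpha\,e^{i(\alpha_1+v\alpha_3)qx}\,\Phi_3(\alpha_i)~.\label{DA}
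\end{align}
Here $\mu_\pi=m_\pi^2/(m_u+m_d)$, $f_{3\pi}=\eta_3f_\pi\mu_\pi$ and $\hat\psi_4(u)=\int_0^u\psi_4$. Three--particle DAs of twist 4 are omitted. Each factor $x$ acts as $-i\partial/\partial k$, after which $k=P_u$.

In the two--particle terms the derivative in the current supplies a factor $n\cdot k$, on which $\partial/\partial k$ also acts. The three--particle terms, with $u=\alpha_1+v\alpha_3$, arise as follows.
\begin{itemize}
\item The $\sigma^{\alpha\beta}$ term of (\ref{prop}) gives zero, because $q^2=e\cdot q=0$.
\item The last term of (\ref{prop}) gives $2mf_{3\pi}v\,\alpha_1\kappa/D_u^2$ in $F_P$. The factor $\alpha_1$ comes from moving the derivative onto $\bar q_1$.
\item The field $n\cdot A$ in the current gives
$imf_{3\pi}v\,[(nk)(qx)-kx+(nx)(kq)]/D$ in $F_P$, which becomes $2mf_{3\pi}v\,(u\kappa-m^2)/D_u^2$. In $F_V$ it gives $-2mf_{3\pi}v/D_u^2$.
\end{itemize}
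Altogether,
\begin{align}
\frac{F_P}{m^2f_\pi}=\int_0^1du\Big\{&\frac{u\varphi}{D_u}
+\frac{\mu_\pi}m\Big[\frac{u^2\phi_p}{D_u}+\frac{u\phi_\sigma}6\Big(\frac2{D_u}+\frac{2m^2-u\kappa}{D_u^2}\Big)+2\eta_3\frac{\kappa J_1-m^2J_0}{D_u^2}\Big]\nnb\\
&-\frac{u\phi_4}4\Big(\frac1{D_u^2}+\frac{2m^2}{D_u^3}\Big)-\frac{u^2\hat\psi_4}{D_u^2}\Big\}~,\label{treeP}\\
\frac{F_V}{f_\pi}=\int_0^1du\Big\{&\frac{u\varphi}{D_u}+\frac{m\mu_\pi}{D_u^2}\Big[\frac{u\phi_\sigma}3-2\eta_3J_0\Big]-\frac{u\phi_4}2\Big(\frac1{D_u^2}+\frac{m^2}{D_u^3}\Big)\Big\}~,\label{treeV}
\end{align}
where
\[
J_j(u)=\int{\cal D}\alpha\int_0^1dv\,v\,(u+\alpha_1)^j\,\Phi_3\,\delta(u-\alpha_1-v\alpha_3)~.
\]
The relative signs in (\ref{DA}) can be tested with the equation of motion $\bar q_1\overleftarrow{\slashed{\cal D}}=0$. It gives
\begin{equation}\label{eom}
u\phi_p-\tfrac13\phi_\sigma+\tfrac16u\phi_\sigma'=-2\eta_3J_0'~,
\end{equation}
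which the DAs of Section 3 satisfy.

\medskip\noindent{\bf One--loop diagrams.}
At twist 2 we write
\[
\Big\{\frac{F_P}{m^2f_\pi},\,\frac{F_V}{f_\pi}\Big\}=\int_0^1du\,\varphi(u)\,[H_0+aH_1]~,\qquad H_0=\frac{u^N}{D_u}~,\qquad a=\frac{\alpha_sC_F}{4\pi}~.
\]
We set $\chi=1$ for $P$ and $\chi=0$ for $V$. We work in the Feynman gauge, in $d=4-2\epsilon$ dimensions, at the scale $\mu=m$ and in units $m=1$.

The diagrams are the heavy quark self--energy (a), the corrections to the $\Gamma$ vertex (b) and to the tensor vertex (c), and the box (d). In addition, the gluon of the covariant derivative can end on the heavy quark (e) or on the light antiquark (f). The diagram in which it ends on the light quark is scaleless, as are the external leg corrections.

Let $K=p+l$ and $l'=l-q$. Diagrams (b)--(f) are obtained by applying
\[
a\int\frac{d^dl}{i\pi^{d/2}}\,\frac{e^{\gamma_E\epsilon}}{(l-uq)^2(K^2-1)}
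\]
to the expressions
\begin{align*}
{\rm(b)}\quad&u^N\slashed n(\slashed P_u+1)\gamma^\alpha(\slashed K+1)\Gamma\slashed l'\gamma_\alpha/(D_u\,l'^2)~,\\
{\rm(c)}\quad&(nl)^N\gamma^\alpha\slashed l\slashed n(\slashed K+1)\gamma_\alpha(\slashed P_u+1)\Gamma/(D_u\,l^2)~,\\
{\rm(d)}\quad&-(nl)^N\gamma^\alpha\slashed l\slashed n(\slashed K+1)\Gamma\slashed l'\gamma_\alpha/(l^2\,l'^2)~,\\
{\rm(e)}\quad&-N\slashed n(\slashed K+1)\slashed n(\slashed P_u+1)\Gamma/D_u~,\\
{\rm(f)}\quad&N\slashed n(\slashed K+1)\Gamma\slashed l'\slashed n/l'^2~.
\end{align*}
Each is traced with $\slashed q\gamma_5$ and divided by $\Tr[\slashed n(\slashed P_u+1)\Gamma\slashed q\gamma_5]$.

Because $q^2=0$, the massless denominators combine into a power of $(l-wq)^2$. The measure is $\frac1u\int_0^udw$ in (c), $\frac1{\bar u}\int_u^1dw$ in (b) and (f), and $2\int_0^1dw\,\Theta$ in (d), where
\[
\Theta=\frac wu\,\theta(u-w)+\frac{\bar w}{\bar u}\,\theta(w-u)~.
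\]
In (a) and (e), $w=u$. One more Feynman parameter $x$, with $l=wq-xP_w+L$, includes the heavy propagator. Define
\[
\Delta=x(1-\bar xr_w)~,\qquad U=1/\epsilon-\ln\Delta~,\qquad Z=\Delta^{-1-\epsilon}~.
\]
With one massless denominator, the scalar integral is $\int dx\,U$. With two, the numerators $\{1,L^\mu L^\nu\}$ give $\int dx\,\bar x\{-Z,\hf g^{\mu\nu}U\}$. With three, they give $\int dx\,\bar x^2\{\Delta^{-2},-\hf g^{\mu\nu}Z\}$.

The derivative produces the factor $nl=\bar xw+nL$. In (c) the term $nL$ drops out, since $\slashed n^2=0$. In (d) we use $\gamma_\alpha\slashed q\gamma_5\gamma^\alpha=(d-2)\slashed q\gamma_5$, which corresponds to the usual $\overline{\rm MS}$ DA with anticommuting $\gamma_5$. With $k=L-xP_w$, the normalized box traces are
\[
P:~2(1-\epsilon)\big[k^2-2(kq)(kn)\big]~,\qquad
V:~2(1-\epsilon)\,\frac{k^2\,\varepsilon(n,K,e,q)-2(kq)\,\varepsilon(n,K,e,k)}{\varepsilon(n,p,e,q)}~.
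\]
The term $nL$ contributes only to the second. We find
\begin{align}
H_a&=-\frac{u^N}{D_u^2}\int_0^1dx\,\Big[(4-2\epsilon)(2-\chi D_u)-(2-2\epsilon)\bar x\,(1+r_u-\chi D_u)\Big]U~,\nnb\\
H_b^P&=\frac{2u^N}{\bar uD_u}\int_u^1dw\int_0^1dx\,\bar x\Big[(2-\epsilon)^2U+(\bar x\bar w\kappa+2x\bar xr_w-xr_u)Z\Big]~,\nnb\\
H_b^V&=\frac{2u^N}{\bar uD_u}\int_u^1dw\int_0^1dx\,\bar x\Big[(1-\epsilon)^2U+\bar x(\bar w\kappa+xr_w)Z\Big]~,\nnb\\
H_c&=\frac2{uD_u}\int_0^udw\int_0^1dx\,\bar x(\bar xw)^N\Big[(1-\epsilon)^2U-\bar x\big((1+\chi x)w\kappa-xr_w\big)Z\Big]~,\nnb\\
H_d&=2\int_0^1dw\,\Theta\int_0^1dx\,\bar x^2(\bar xw)^N\Big[(1-\epsilon)^2Z-B\Big]~,\nnb\\
H_e&=-\frac{2Nu}{D_u}\int_0^1dx\,\bar x\,U~,\qquad
H_f=\frac{2N}{\bar u}\int_u^1dw\int_0^1dx\,\bar x(\bar x\bar w+\chi x)Z~,\label{diag}
\end{align}
where $B_P=x^2r_0/\Delta^2$ and $B_V=x^2\bar xr_w/\Delta^2+(N+3)x/\Delta$.

For the $x$ integrals, put $D=1-r$ and $I_k(r)=\int_0^1dx\,\bar x^k/(1-\bar xr)$. Then $rI_0=-\ln D$ and $rI_{k+1}=I_k-1/(k+1)$. With $h_k=\sum_{j=1}^k1/j$, integration by parts and subtraction at $x=0$ give
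\begin{align}
\int_0^1dx\,\bar x^{k-1}\ln\Delta&=\frac1k\Big[\ln D+I_{k-1}-\frac1k-h_k\Big]~,\qquad
\frac{I_k}D=\sum_{j=0}^kI_j-\frac{\ln D+h_k}D~,\nnb\\
\int_0^1dx\,\bar x^kZ&=-\frac1{\epsilon D}+C_k~,\qquad C_k=\frac{2\ln D}D-\sum_{j=0}^{k-1}I_j~,\nnb\\
\int_0^1dx\,\bar x^{N+2}B&=\frac1{D_w}-\chi\,(N+2+w\partial_w)I_{N+1}(r_w)~.\label{ints}
\end{align}

The poles in (\ref{diag}) add up to ${\cal Z}/\epsilon$, with
\begin{equation}\label{poles}
{\cal Z}=-\Big\{2\int_0^1dw\,\Theta\Big[H_0(w)+\frac{H_0(w)-H_0(u)}{|w-u|}\Big]-H_0(u)\Big\}
+6\chi H_0-\frac{6u^N}{D_u^2}-\frac83NH_0~.
\end{equation}
The braces contain the evolution kernel of the DA \cite{ERBL}. The next two terms are removed by mass renormalization, which includes the prefactor $m^2$ of $F_P$. The last term is the known anomalous dimension of the nonsinglet spin--2 operator, $d\ln f_T/d\ln\mu^2=-8a/3$. Thus all divergences cancel, and the correlation functions factorize at one loop. For $\mu\neq m$ one adds ${\cal Z}\ln(\mu^2/m^2)$ to $H_1$.

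After the $\partial_w$ term in (\ref{ints}) is integrated by parts, the renormalized kernel is
\begin{align}
H_1={}&u^NY(r_u)+\frac2u\int_0^udw\,w^N\Big\{\frac{R_{N+2}-w\kappa(C_{N+2}+\chi I_{N+2})}{D_u}+w\Big(C_{N+2}+\frac1{D_w}\Big)\Big\}\nnb\\
&+\frac2{\bar u}\int_u^1dw\Big\{u^N\frac{\widetilde R+\bar w\kappa C_2}{D_u}+\bar ww^N\Big(C_{N+2}+\frac1{D_w}\Big)+N\bar wC_2\nnb\\
&\hspace{3cm}+\chi\big[w^NI_{N+1}+(u^N+N)I_1\big]\Big\}~.\label{H1}
\end{align}
The functions under the integrals are taken at $r_w$, and
\begin{align*}
Y&=-\frac8{D^2}-\frac{4\ln D}D+5I_0-I_1+\chi\Big(\frac4D-3I_0+I_1\Big)+N\Big(I_0+I_1-\frac3D\Big)~,\\
R_k&=\frac1k\Big[(k-1)I_{k-1}-\ln D-3+\frac1k+h_k\Big]~,\qquad
\widetilde R_V=R_2~,\qquad\widetilde R_P=1-2\ln D-I_1~.
\end{align*}

\medskip\noindent{\bf Borel transformation and continuum subtraction.}
We take $M_1^2=M_2^2=2M^2$. Following \cite{KRWY}, we assume quark--hadron duality in the triangle $s_1+s_2<2s_0$. The double spectral density then enters only through
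\[
\hat\rho(s)=\int ds_1ds_2\,\rho(s_1,s_2)\,\delta\big(s-\hf(s_1+s_2)\big)~.
\]
The double Borel transform is the Laplace transform of $\hat\rho$, so $\hat\rho$ can be found without calculating $\rho$. We denote this operation by $\mapsto$.

The Borel transform of $(j-1)!/(\sigma-r_w)^j$ is $(M^2)^{2-j}e^{-\sigma/M^2}\delta(w-\hf)$ \cite{BBKR}. Hence a function $G(r_w)$ with spectral density $\rho_G$ maps to $\delta(w-\hf)\int_1^s\rho_G$. With $y=s-1$, and omitting $\delta(w-\hf)$,
\begin{gather}
\frac1D\mapsto1~,\qquad\frac1{D^2}\mapsto\delta(y)~,\qquad\frac{\ln D}D\mapsto\ln y~,\qquad I_0\mapsto i_0=\ln s~,\nnb\\
I_k\mapsto i_k=\frac{1-s^{-k}}k~,\qquad C_k\mapsto c_k=2\ln(s-1)-\sum_{j=0}^{k-1}i_j~.\label{rule1}
\end{gather}
The function $\delta(y)$ counts fully in integrals that start at $y=0$.

For products, a Feynman parameter $t$ gives
\[
\frac1{D_u(\sigma-r_w)}\mapsto\int_0^1dt\,\delta(\bar tu+tw-\hf)\,\delta(s-\bar t-t\sigma)~.
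\]
Inserting a once--subtracted dispersion relation for $G$, we obtain
\begin{equation}\label{rule2}
\int du\,dw\,f(u,w)\frac{G(r_w)-G(r_u)}{D_u}\mapsto\int_0^1dt\,\omega(t)\,\rho_G\Big(1+\frac yt\Big)~,
\end{equation}
where $\omega(t)=[W(t)-W(0)]/t$ and $W(t)=\int du\,dw\,f\,\delta(\bar tu+tw-\hf)$.

These two rules cover all of (\ref{H1}). In the terms containing $\kappa$, we write $\kappa G(r_w)=\partial_w[{\cal G}(r_w)-{\cal G}(r_u)]$ with ${\cal G}'=G$, and integrate by parts. There are no boundary terms, and the primitives of $I_k$ and $C_k$ have spectral densities $i_k$ and $c_k$. In the terms containing $R_{N+2}$ or $\widetilde R$, we add and subtract the value at $r_u$.

The terms that depend on $r_u$ alone are then $u^N\{Y+2[R_{N+2}/(N+1)+\widetilde R]/D\}$. The braces map to $-8\delta(y)+\Sigma$, where
\begin{align*}
N=1:\quad&\Sigma_P=-7\ln y+\tfrac{67}{18}+\tfrac53i_0-\tfrac13i_1+\tfrac23i_2~,\\
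&\Sigma_V=-7\ln y-\tfrac{113}{18}+\tfrac{23}3i_0+\tfrac53i_1+\tfrac23i_2~,\\
N=0:\quad&\Sigma_P=-8\ln y+6+i_0-i_1~,\qquad\Sigma_V=-8\ln y-4+7i_0+i_1~.
\end{align*}
For an arbitrary DA we thus find $\int du\,\varphi H_1\mapsto\hat\rho_1$, with
\begin{align}
\hat\rho_1={}&2^{-N}\Big\{\varphi(\hf)\big[\Sigma-8\delta(y)\big]+(A_++A_0)(c_{N+2}+1)+2\chi A_0\,i_{N+1}\Big\}+NA_0c_2\nnb\\
&+2\chi(A_N+NA_0)\,i_1+\sum_\pm\int_0^1dt\,\omega_\pm(t)\,\rho_\pm\Big(1+\frac yt\Big)~.\label{general}
\end{align}
Here $\omega_\pm=[W_\pm(t)-W_\pm(0)]/t$ and, with $\tau=\max(t,\bar t)$,
\begin{gather*}
A_+=\int_{1/2}^1du\,\frac{\varphi}u~,\qquad A_j=\int_0^{1/2}du\,\frac{u^j\varphi}{\bar u}~,\\
\rho_+=(N+1)(c_{N+3}+\chi i_{N+2})+1~,\qquad\rho_-=c_3+3\chi i_2+1~,\\
W_+=2\int_0^{1/(2\tau)}\!dz\,\frac{\varphi(\hf+tz)}{\hf+tz}(\hf-\bar tz)^N~,\qquad
W_-=2\int_0^{1/(2\tau)}\!dz\,\frac{\varphi(\hf-tz)}{\hf+tz}(\hf-tz)^N~.
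\end{gather*}

We now evaluate (\ref{general}) for $N=1$ and $\varphi=6u\bar u$. Then $A_+=A_0=3/4$ and $A_1=1/4$. The pair $(2\omega_+,\omega_-)$ equals $(b_1,b_2)$ for $t<\hf$ and $(-b_2,-b_1)$ for $t>\hf$, where
\[
b_1=\frac3{2\tau}-\frac1{2\tau^2}~,\qquad b_2=\frac3{2\tau}-\frac2{\tau^2}+\frac1{2\tau^3}~.
\]
At the argument $1+y/t$, with $X=y/(t+y)$, we have
\[
c_1=\ln\frac{y^2}{t(t+y)}~,\qquad i_1=X~,\qquad i_2=X-\frac{X^2}2~,\qquad i_3=X-X^2+\frac{X^3}3~.
\]
Define $\langle f\rangle_+=\int2\omega_+f\,dt$, $\langle f\rangle_-=\int\omega_-f\,dt$, and
\[
\xi=\frac y{1+y}~,\quad\ell_1=\ln(1+\xi)~,\quad\ell_2=\ln\frac{1+\xi}\xi~,\quad{\cal L}=4\big[\Li(1-\xi)-\Li(-\xi)\big]~.
\]
The required integrals are $\langle1\rangle_\pm=\pm3/4$ and
\begin{align*}
\langle c_1\rangle_++\langle c_1\rangle_-&=\tfrac34{\cal L}-\Big(\frac94+\frac5{2y}+\frac1{4y^2}\Big)\ell_1+\Big(2\xi+\frac{\xi^2}4\Big)\ell_2-\frac{13}8+\frac1{4y}-\frac\xi4~,\\
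\langle X\rangle_+&=\Big(\xi+\frac{\xi^2}2\Big)\ell_2-\Big(\frac32+\frac2y+\frac1{2y^2}\Big)\ell_1+\frac54+\frac1{2y}-\frac\xi2~,\\
\langle X^2\rangle_+&=\Big(\frac{\xi^2}2+\xi^3\Big)\ell_2-\Big(\frac32+\frac4y+\frac3{2y^2}\Big)\ell_1+\frac74+\frac3{2y}-\xi^2~,\\
\langle X^3\rangle_+&=\frac32\xi^4\ell_2-\Big(\frac32+\frac6y+\frac3{y^2}\Big)\ell_1+\frac32+\frac3y+\frac34\xi^2-\frac32\xi^3~,\\
\langle X\rangle_-&=\Big(\xi^2+\frac{\xi^3}2\Big)\ell_2-\Big(\frac32+\frac1{2y}\Big)\ell_1+\frac12-\frac34\xi-\frac{\xi^2}2~,\\
\langle X^2\rangle_-&=\Big(-\xi^2+\xi^3+\frac32\xi^4\Big)\ell_2-\Big(\frac32+\frac1y\Big)\ell_1+1-\frac{\xi^2}4-\frac32\xi^3~.
\end{align*}
All inverse powers of $y$ cancel in the sum, which takes the form
\begin{equation}\label{asy}
\hat\rho_1=\tfrac34\,\big[K_{P,V}(y)-8\delta(y)\big]~,
\end{equation}
with the functions $K_{P,V}$ given below.

We now restore $m$, so that $y=s/m^2-1$, and define
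\begin{gather}
E=M^2\big[1-e^{-(s_0-m^2)/M^2}\big]~,\qquad
S^{(2)}=\hf\varphi(\hf)E+a\int_{m^2}^{s_0}ds\,e^{-(s-m^2)/M^2}\hat\rho_1~,\nnb\\
t_1=\Big[u^2\phi_p+\tfrac13u\phi_\sigma+\tfrac16(u^2\phi_\sigma)'-2\eta_3J_1'\Big]_{u=1/2}~,\qquad
t_2=\Big[\tfrac13u\phi_\sigma-2\eta_3J_0\Big]_{u=1/2}~.
\end{gather}
Matching to (\ref{had}), and using $\kappa/D_u^2=\partial_u(1/D_u)$ in (\ref{treeP}), we obtain the sum rules.

\medskip\noindent{\bf 1) Sum rule from the $q_\mu q_\nu$ structure}
\begin{align}
g_1&=\frac{m^2f_\pi\,S_P}{f_Tm_T^3\,f_Pm_P^2}\,\exp\frac{m_T^2+m_P^2-2m^2}{2M^2}~,\label{SRP}\\
S_P&=S_P^{(2)}+\frac{\mu_\pi}mt_1E+m\mu_\pi t_2-\frac18\Big(1+\frac{m^2}{M^2}\Big)\phi_4(\hf)-\frac14\hat\psi_4(\hf)~,\nnb\\
K_P&={\cal L}-3\ln y-\frac13\ln(1+y)+2\xi^2(1-\xi^2)\,\ell_2-\frac79+\xi-\frac43\xi^2+2\xi^3~.\label{KP}
\end{align}

\noindent{\bf 2) Sum rule from the $q_\mu{\cal E}_{\nu\tau}+q_\nu{\cal E}_{\mu\tau}$ structure}
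\begin{align}
g_2&=\frac{f_\pi\,S_V}{f_Tm_T^3\,f_Vm_V}\,\exp\frac{m_T^2+m_V^2-2m^2}{2M^2}~,\label{SRV}\\
S_V&=S_V^{(2)}+m\mu_\pi t_2-\frac18\Big(2+\frac{m^2}{M^2}\Big)\phi_4(\hf)~,\nnb\\
K_V&={\cal L}-3\ln y+\frac{17}3\ln(1+y)+\frac{11}3\ell_1-\frac\xi3\,(4+12\xi-4\xi^2-\xi^3)\,\ell_2\nnb\\
&\quad-\frac{97}9+3\xi-\xi^2-\frac{\xi^3}3~.\label{KV}
\end{align}

Equations (\ref{general}), (\ref{KP}) and (\ref{KV}) are the main result of this work. If the pole mass $m(1+4a)$ is used instead, the $\delta$ term in (\ref{asy}) disappears and $K_P$ is replaced by $K_P-8$. Besides the cancellation of the poles, there are three checks.
\begin{itemize}
\item For $N=0$ and the asymptotic DA, $\omega_\pm=3(1-2t)/(2\tau^2)$. Equation (\ref{general}) gives $\hat\rho_1=\frac32[K^{(0)}-8\delta(y)]$, with
\begin{align*}
K_P^{(0)}&={\cal L}-6\ln y+2\xi(1-\xi^2)\ell_2+3+2\xi^2~,\\
K_V^{(0)}&={\cal L}-6\ln\xi+4\ell_1-2\xi(1+2\xi-\xi^2)\ell_2-5-2(1-\xi)^2~.
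\end{align*}
Then $\frac34(K_P^{(0)}-8)$ is the function $f(2y)$ of \cite{KRWY}, and $-\frac34K_V^{(0)}$ is the function $f_{\rm cont}(2y)$ of \cite{CW}. Both were obtained there by a different method, from double discontinuities.

\item At threshold, $K_P-8-K_V\to2$. Heavy quark spin symmetry requires this value, since the matching coefficients of the vector and pseudoscalar decay constants are in the ratio $1-2a$ \cite{Neubert}.

\item At large $y$, $K_P\to-\frac{10}3\ln y$ and $K_V\to\frac83\ln y$. These terms combine with $(6\chi-\frac83)\ln(\mu^2/m^2)$ from (\ref{poles}), so that $\ln m$ cancels in the massless limit.
\end{itemize}

Our tree--level terms differ from those printed in \cite{AAS}. For the pion, their coefficient of $q_\mu q_\nu$ corresponds to $-1/6$ of our two--particle terms, with $\phi_\sigma$ replaced by $-\phi_\sigma$. The same relative sign appears in their vector sum rule. Our normalization agrees with \cite{BBKR} at $N=0$, and the sign of $\phi_\sigma$ is fixed by (\ref{eom}). With the opposite sign, the twist--2 and twist--3 terms largely cancel for charm. The terms $J_0$ and $J_1$ do not appear in \cite{AAS}.

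\section{Numerical analysis}

We now estimate the size of the new terms. With $\zeta=2u-1$, the DAs are \cite{BBL}
\begin{align*}
\varphi&=6u\bar u\,[1+a_2C_2^{3/2}(\zeta)]~,&
\phi_p&=1+30\eta_3C_2^{1/2}(\zeta)-3\eta_3\omega_3C_4^{1/2}(\zeta)~,\\
\phi_\sigma&=6u\bar u\,[1+\eta_3(5-\hf\omega_3)C_2^{3/2}(\zeta)]~,&
\Phi_3&=360\alpha_1\alpha_2\alpha_3^2\,[1+\hf\omega_3(7\alpha_3-3)]~,\\
\phi_4&=\tfrac{200}3\delta_\pi^2u^2\bar u^2~,&
\psi_4&=\tfrac{20}3\delta_\pi^2C_2^{1/2}(\zeta)~,
\end{align*}
where $C_n^\lambda$ are Gegenbauer polynomials and only the lowest conformal spin is kept at twist 4. They give $\hat\psi_4(\hf)=0$ and
\begin{gather*}
J_0=u^3\bar u^2\big[30+\tfrac52\omega_3(7u-4)\big]~,\qquad J_1=u^4\bar u^2\big[45+3\omega_3(7u-5)\big]~,\\
t_1=\tfrac34-\tfrac{105}8\eta_3~,\qquad t_2=\tfrac14-\tfrac{15}4\eta_3+\tfrac{17}{64}\eta_3\omega_3~.
\end{gather*}

The inputs are listed in Table 1. The quark masses and thresholds are those of \cite{AAS}. The DA parameters are those collected in \cite{CW}, evolved to $\mu=m$ in the leading logarithmic approximation and rounded. We use the measured meson masses, $f_\pi=0.130$ GeV, and lattice values of $f_P$ and $f_V$.

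The tensor decay constants of \cite{WangDi} are $0.182$ GeV for $D_2^*$ and $0.110$ GeV for $B_2^*$. In our normalization these numbers equal $4f_Tm_T$. They are leading order values, and we use them without evolution.

\begin{table}[h]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|}
\hline\hline
&$m$&$\alpha_s$&$a_2$&$\mu_\pi$&$\eta_3$&$\omega_3$&$\delta_\pi^2$&$s_0$&$f_P$&$f_V$\\ \hline
$c$&1.275&0.39&0.14&2.5&0.012&$-1.3$&0.165&8.5&0.212&0.229\\
$b$&4.18&0.225&0.10&3.3&0.006&$-0.9$&0.13&39&0.190&0.182\\
\hline\hline
\end{tabular}
\caption{Input parameters at $\mu=m$, in the appropriate powers of GeV.}
\end{table}

In the radiative term we neglect contributions of order $\alpha_sa_2$ and write
\[
S^{(2)}=\hf\varphi(\hf)\big[E+a(\overline KE-8m^2)\big]~,
\]
where $\overline K$ is the Borel--weighted average of $K$ over $m^2<s<s_0$. The numbers below were worked out by hand. The $\ln y$ term was integrated exactly, and the remainder with a four--point Gauss rule.

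We adopt the windows of \cite{KRWY}: $2\le M^2\le4~{\rm GeV}^2$ for charm and $6\le M^2\le12~{\rm GeV}^2$ for bottom. Table 2 shows the separate contributions. Table 3 gives the couplings and the widths, calculated from
\[
\Gamma_{TP\pi}=\frac{g_1^2|\vec q\,|^5}{60\pi m_T^2}~,\qquad\Gamma_{TV\pi}=\frac{g_2^2|\vec q\,|^5}{40\pi}~.
\]
Its last column assumes isospin symmetry and that the single--pion modes saturate the total widths, about 47 and 24 MeV. The ratios $\Gamma_{TP\pi}/\Gamma_{TV\pi}$ are taken to be about 1.5 and 0.9 \cite{PDG}.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|c||c|c|c|c||c|}
\hline\hline
&$\overline K$&twist 2&twist 2, ${\cal O}(\alpha_s)$&twist 3&twist 4&total\\ \hline
$D_2^*D\pi$&4.5&1.60&$-0.02$&3.77&$-0.13$&5.2\\
$D_2^*D^*\pi$&$-0.7$&1.60&$-0.37$&0.64&$-0.22$&1.7\\
$B_2^*B\pi$&9.0&4.75&$-1.10$&7.07&$-0.22$&10.5\\
$B_2^*B^*\pi$&0.9&4.75&$-2.02$&3.12&$-0.28$&5.6\\
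\hline\hline
\end{tabular}
\caption{The average $\overline K$ and the contributions to $S_{P,V}$ (in GeV$^2$), at $M^2=3~{\rm GeV}^2$ for charm and $8~{\rm GeV}^2$ for bottom.}
\end{table}

\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c||c|c|c||c|}
\hline\hline
&\multicolumn{2}{c||}{\cite{AAS}, set 1}&\multicolumn{3}{c||}{present work}&from data\\ \cline{2-6}
&all structures&adopted&central&Borel window&$\Gamma$ (MeV)&\\ \hline
$g_1(D_2^*D\pi)$&0.10--39&17&15&14--19&7&26\\
$g_2(D_2^*D^*\pi)$&0.42--4.4&4.4&5.3&4.8--6.8&2&13\\
$g_1(B_2^*B\pi)$&0.30--90&40&25&19--34&1.3&60\\
$g_2(B_2^*B^*\pi)$&0.22--5.9&5.9&4.3&3.2--6.0&1.1&12\\
\hline\hline
\end{tabular}
\caption{The couplings $g_1$ (GeV$^{-1}$) and $g_2$ (GeV$^{-2}$) for a charged pion. Our ranges show the variation with $M^2$ only and are not full error estimates.}
\end{table}

The Tables lead to the following observations.
\begin{itemize}
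\item The enhancement by a factor 1.5 suggested in \cite{AAS} does not occur. With the $\overline{\rm MS}$ mass, the correction ranges from $-1\%$ to about $-40\%$ of the twist--2 term, and it is driven by the mass term $-8m^2$. The combinations that remain in the pole scheme, $a(\overline K_P-8)$ and $a\overline K_V$, are both about $2\%$ for the bottom inputs. The analogy with $B^*B\pi$ fails because the threshold logarithm is $-3\ln y$ instead of $-6\ln y$, and the constant is lower by $34/9$.

\item Twist 3 dominates $g_1$. The new quark--gluon terms $J_{0,1}$ reduce the $D_2^*D\pi$ coupling by about $8\%$.

\item The central couplings are smaller than those inferred from the widths by factors of 1.7 to 2.8. They also decrease with $M^2$ across the windows, markedly so for bottom. They should therefore not be read as precision predictions. The agreement of the width ratios with experiment reported in \cite{AAS} came from structures containing the $1^-$ pole, and is not a test of the tensor sum rules.

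\item The ${\cal O}(\alpha_s)$ corrections to the twist--3 terms and to $f_T$, and the three--particle twist--4 terms, are not included. The duality assumption is a further source of error. A deficit of the same sign in $g_{D^*D\pi}$ has been attributed to radial excitations \cite{Bec}. We have not established whether they explain the deficit here.
\end{itemize}

In conclusion, each of the two vertices has a single Lorentz structure that is free of lower--spin states. For these structures we have verified factorization at one loop, obtained the twist--2 radiative correction for any heavy quark mass and any DA, and completed the tree--level twist--3 term. The remaining disagreement with the measured widths can no longer be attributed to the choice of structure or to an unknown one--loop correction at leading twist.

\end{document}
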